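# A short proof of the spectral Turán bound for expansions of $K_{s,t}$ in linear hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Gao recently proved that, for $t\ge s\ge3$, an $n$-vertex linear $r$-uniform hypergraph containing no expansion of $K_{s,t}$ has spectral radius at most $\bigl(\frac{(t-s+1)^{1/s}}{r-1}+o(1)\bigr)n^{1-1/s}$. This answered a question of She, Fan and Kang. We give a short, self-contained proof by direct counting, with no induction and no auxiliary hypergraphs. It also improves their error term to $O(n^{1-2/s})$, the order in Nikiforov's theorem for graphs.

## 1. Introduction

An $r$-uniform hypergraph, or *$r$-graph*, is *linear* if any two of its edges share at most one vertex. The *expansion* $K_{s,t}^+$ is the $r$-graph obtained from $K_{s,t}$ by adding $r-2$ new vertices to each edge, with different edges receiving disjoint sets.

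The *spectral radius* $\rho(H)$ of an $r$-graph $H$ on a vertex set $V$ is that of its adjacency tensor [1]. It is the largest modulus of a number $\mu\in\mathbb C$ for which some nonzero $\xi\in\mathbb C^V$ satisfies
$$
\mu\,\xi_v^{\,r-1}=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}\xi_u\qquad\text{for all }v\in V. \tag{1}
$$

### Previous results

Let $t\ge s\ge3$. Füredi [4] improved the factor $(t-1)^{1/s}$ in the Kővári–Sós–Turán theorem [6] to $(t-s+1)^{1/s}$. Nikiforov [7] proved the spectral version: every $K_{s,t}$-free graph $G$ on $n$ vertices satisfies
$$
\rho(G)\le (t-s+1)^{1/s}n^{1-1/s}+(s-1)n^{1-2/s}+s-2. \tag{2}
$$

Now let $r\ge3$, and let $H$ be a $K_{s,t}^+$-free linear $r$-graph on $n$ vertices. Gao and Chang [5] proved that
$$e(H)\le\frac{(t-1)^{1/s}}{r(r-1)}n^{2-1/s}+O(n^{2-2/s}),$$
and Fang, Gao, Chang and Hou [3] proved that $\rho(H)=O(n^{1-1/s})$.

She, Fan and Kang [8] extended (2) to linear $r$-graphs with no Berge-$K_{s,t}$ and no Berge triangle. They asked whether the leading term survives when triangles are allowed. The expansion $K_{s,t}^+$ is a Berge-$K_{s,t}$, and Fang and Gao [2, Theorem 1.2] answered the question by proving
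$$
\rho(H)\le\frac{(t-s+1)^{1/s}}{r-1}\,n^{1-1/s}+O\bigl(n^{1-1/(s-1)}\bigr)+O\bigl(n^{1-2/s+2/s^2}\bigr). \tag{3}
$$
To our knowledge, this is the best previous bound and theirs is its only proof. They also give a separate lower-bound construction, which we do not revisit.

### What is new

We give a much shorter proof of the following stronger statement.

**Theorem.** *Let $r\ge2$ and $t\ge s\ge3$, and put $C=(rst)^{2s}$. Every $K_{s,t}^+$-free linear $r$-graph $H$ on $n\ge1$ vertices satisfies*
$$
(r-1)\,\rho(H)\le (t-s+1)^{1/s}n^{1-1/s}+Cn^{1-2/s}+s-2 .
$$

This implies (3), since $1-2/s$ is smaller than both error exponents there. For $s=3$, for example, the error drops from $O(n^{5/9})$ to $O(n^{1/3})$.

Every $r$-graph on $n$ vertices satisfies $\rho(H)\ge r\,e(H)/n$ by [1]. So the theorem also gives
$$
e(H)\le\frac{(t-s+1)^{1/s}}{r(r-1)}\,n^{2-1/s}+O(n^{2-2/s}),
$$
which combines the leading constant of [2] with the error term of [5].

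The proof occupies Sections 2 and 3. It uses no outside results except Hölder's inequality and the AM–GM inequality.

## 2. Clashes

Fix $H$ as in the theorem, with vertex set $V$. Put $w=(rst)^2$, so that $C=w^s$. For real $c$, write $c_+=\max(c,0)$.

Distinct vertices $u,v$ are *adjacent* if some edge contains both. By linearity this edge is unique, and we denote it by $h(u,v)$. For a vertex, set or tuple $X$, let $N(X)$ be the set of vertices adjacent to every member of $X$. In particular, $N(X)$ contains no member of $X$. Write $d(v)=|N(v)|$ for the number of *vertices* adjacent to $v$.

Let $\mathbf a=(a_1,\dots,a_k)$ be a tuple of $k\ge2$ vertices, with repetitions allowed. Distinct vertices $x,y\in N(\mathbf a)$ **clash on $\mathbf a$** if
$$
h(x,a_i)\cap h(y,a_j)\ne\emptyset\qquad\text{for some }i\ne j .
$$
Since $y$ and $a_j$ both lie in $h(y,a_j)$, we have the following observation.

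> $(\ast)$ If distinct $x,y\in N(\mathbf a)$ do not clash on $\mathbf a$, then $h(x,a_i)$ contains neither $y$ nor any $a_j$ with $j\ne i$.

**Lemma 1.** *Let $k\ge2$, let $X$ be a set of at least two vertices, and let $W\subseteq N(X)$.*

*(a) If $\mathbf a\in N(X)^k$ and no two vertices of $X$ clash on $\mathbf a$, then $H$ contains $K_{k,|X|}^+$.*

*(b) There are at most $(rk|X|)^2|W|^{k-1}$ tuples $\mathbf a\in W^k$ on which some two vertices of $X$ clash.*

*(c) If $|X|=s$, then $|N(X)|\le w$.*

*Proof.* (a) By $(\ast)$, the $a_i$ are distinct, and for $x\in X$ the edge $h(x,a_i)$ meets $R=X\cup\{a_1,\dots,a_k\}$ exactly in $\{x,a_i\}$. In particular, these $k|X|$ edges are distinct. Two of them that share a vertex of $R$ share nothing else, by linearity. Two that share no vertex of $R$ are disjoint, since there is no clash. So they form a copy of $K_{k,|X|}^+$.

(b) Fix $x\ne y$ in $X$ and indices $i\ne j$, in at most $(k|X|)^2$ ways. It suffices to show that $h(x,a_i)$ meets $h(y,a_j)$ for at most $r^2|W|$ pairs $(a_i,a_j)\in W^2$.

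If $y\in h(x,a_i)$, then $a_i$ lies in the edge through $x$ and $y$. This accounts for at most $r|W|$ pairs. For any other pair, choose $a_i$, and then choose a vertex $z\in h(x,a_i)$ at which the two edges meet. As $z\ne y$, we have $a_j\in h(y,z)\setminus\{y\}$. This accounts for at most $r(r-1)|W|$ pairs.

(c) Take $W=N(X)$ and $k=t$. Since $H$ is $K_{s,t}^+$-free, (a) shows that every tuple in $W^t$ is counted in (b). Hence $|W|^t\le w|W|^{t-1}$. $\square$

For $\mathbf a\in V^s$, call a vertex $x\in N(\mathbf a)$ **clean for $\mathbf a$** if it clashes on $\mathbf a$ with no other vertex of $N(\mathbf a)$. By Lemma 1(a),
$$
\text{each }\mathbf a\in V^s\text{ has at most }t-1\text{ clean vertices.} \tag{4}
$$

The next lemma is the key step.

**Lemma 2.** *Let $X$ be a set of $s-1$ vertices, and let $W\subseteq N(X)$ have size $m$. There are at least $(m-C)_+^s$ tuples $\mathbf a\in W^s$ for which every vertex of $X$ is clean.*

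*Proof.* We count the tuples $\mathbf a\in W^s$ that fail. By Lemma 1(b), at most $wm^{s-1}$ of them have a clash between two vertices of $X$.

For any other failing tuple, there are $x\in X$, $y\in N(\mathbf a)\setminus X$, indices $i\ne j$, and a vertex
$$
z\in h(x,a_i)\cap h(y,a_j).
$$
Since $s\ge3$, the set $X$ has a second vertex, and that vertex does not clash with $x$. So $(\ast)$ gives $a_j\notin h(x,a_i)$. Hence $z\ne a_j$, and therefore $y\in h(z,a_j)$. We can thus specify the tuple by choosing, in order:

- $x$, $i$ and $j$, in at most $s^3$ ways;
- $a_i$ and $a_j$, in at most $m^2$ ways;
- $z\in h(x,a_i)$ and then $y\in h(z,a_j)\setminus X$, in at most $r^2$ ways;
- the other $s-2$ entries, in at most $w^{s-2}$ ways by Lemma 1(c), because they lie in $N(X\cup\{y\})$ and $|X\cup\{y\}|=s$.

Now $s^3r^2\le w$ and $m^2\le m^{s-1}$. So at most $(w+w^{s-1})m^{s-1}\le Cm^{s-1}$ tuples fail in total. If $m\ge C$, at least $m^{s-1}(m-C)\ge(m-C)^s$ tuples remain. If $m<C$, there is nothing to prove. $\square$

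## 3. Proof of the theorem

Put
$$
\alpha=(t-s+1)^{1/s}n^{1-1/s},\qquad P=\alpha+s-2,\qquad f(v)=(d(v)-P)_+ .
$$
Note that $P\ge\alpha\ge n^{1-1/s}$. We must show that $(r-1)\rho(H)\le P+Cn^{1-2/s}$.

**Step 1: counting stars.** We claim that every set $T$ of $s-2$ vertices satisfies
$$
\sum_{v\in N(T)}f(v)\le Cn. \tag{5}
$$

Let $U=\{v\in N(T):d(v)>P\}$, and let $m_x=|U\cap N(x)|$ for $x\in V$. Count the pairs $(x,\mathbf a)\in (V\setminus T)\times U^s$ such that every vertex of $T\cup\{x\}$ is clean for $\mathbf a$.

By Lemma 2 with $X=T\cup\{x\}$ and $W=U\cap N(x)$, each $x\notin T$ is in at least $(m_x-C)_+^s$ pairs. By (4), each $\mathbf a$ is in at most $(t-1)-|T|=t-s+1$ pairs. Hence
$$
\sum_{x\notin T}(m_x-C)_+^s\le(t-s+1)|U|^s .
$$
Hölder's inequality now gives $\sum_{x\notin T}(m_x-C)_+\le\alpha|U|$. Since $m_x=|U|$ for $x\in T$,
$$
\sum_{v\in U}d(v)=\sum_{x\in V}m_x\le(s-2)|U|+\alpha|U|+Cn=P|U|+Cn .
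$$
This is (5).

**Step 2: averaging.** Fix $u\in V$. Sum (5) over all sequences $(u_1,\dots,u_{s-3})$ of distinct vertices of $V\setminus\{u\}$, taking $T=\{u,u_1,\dots,u_{s-3}\}$. There are at most $n^{s-3}$ such sequences; for $s=3$ there is just the empty one.

A vertex $v\in N(u)$ with $f(v)>0$ lies in $N(T)$ for exactly $\prod_{i=1}^{s-3}(d(v)-i)\ge\alpha^{s-3}$ of these sequences. Therefore
$$
\sum_{v\in N(u)}f(v)\le Cn\,(n/\alpha)^{s-3}\le Cn^{2-3/s}. \tag{6}
$$

**Step 3: the eigenvector.** Put $\lambda=(r-1)\rho(H)$. Take a nonzero solution $\xi$ of (1) with $|\mu|=\rho(H)$, scaled so that the numbers $p_v=|\xi_v|^{r-1}$ sum to $1$.

By linearity, the sets $e\setminus\{v\}$ with $e\ni v$ partition $N(v)$. Taking absolute values in (1) and applying AM–GM to each product therefore gives
$$
\lambda p_v\le\sum_{u\in N(v)}p_u\qquad\text{for all }v\in V. \tag{7}
$$
Summing (7) over $v$ gives
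$$\lambda\le\sum_u p_u\,d(u)\le P+\sum_u p_uf(u).$$
Using this, then (7) again, and then (6), we obtain
$$
\lambda(\lambda-P)\le\sum_v\lambda p_vf(v)\le\sum_u p_u\sum_{v\in N(u)}f(v)\le Cn^{2-3/s}.
$$
If $\lambda\le P$, we are done. Otherwise $\lambda>n^{1-1/s}$, and dividing by $\lambda$ gives $\lambda-P\le Cn^{1-2/s}$. $\blacksquare$

## 4. Relation to earlier proofs

**Ideas taken from elsewhere.** Step 1 is the Kővári–Sós–Turán count [6], combined with Füredi's idea [4] of first fixing $s-2$ common neighbours. The quadratic inequality in Step 3 follows Nikiforov [7]. The use of AM–GM to pass from a linear hypergraph to its graph of adjacent pairs appears in She, Fan, Kang and Hou [9]. Lemma 1(c), with a different constant, is due to Gao and Chang [5]. Setting aside the $s$-sets whose edges collide is also the starting point of [2, Lemma 3.1].

**What has been removed.** Fang and Gao first prove an edge bound for auxiliary bipartite hypergraphs that carry a block partition and contain no "transversal" expansion. There they control collisions by moment estimates on degrees and codegrees [2, Lemma 3.1]. They then lower the leading constant by an induction that carries three error terms [2, Lemma 3.2]. Each step deletes a neighbourhood and bounds the lost edges by a further extremal result from [5]. Finally they transfer the bound back to $H$, linearise an error term [2, Lemma 3.3], and apply a spectral lemma from [3, 8].

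Lemma 2 avoids this machinery by counting collisions only after $s-1$ common neighbours have been fixed. At that point two entries of the tuple determine an outside clashing vertex, up to boundedly many choices. That vertex completes an $s$-set, which leaves boundedly many choices for all the other entries. No edges are deleted, and a single star count gives the final constant. The two error terms in (3) come from the deletions and the moment estimates respectively, so both disappear.

**Graphs.** When $r=2$, no clash occurs on a tuple with distinct entries. Lemma 2 then holds with $s-1$ in place of $C$, and Section 3 proves exactly Nikiforov's bound (2), without induction. Passing from graphs to linear hypergraphs changes only the value of $C$.

## References

[1] J. Cooper and A. Dutle, Spectra of uniform hypergraphs, *Linear Algebra Appl.* 436 (2012), 3268–3292.

[2] L. Fang and G. Gao, Spectral Turán problems for complete bipartite expansions in linear hypergraphs, arXiv:2610.34065 (2026).

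[3] L. Fang, G. Gao, A. Chang and Y. Hou, On the spectral Turán problems for bipartite hypergraphs, *Electron. J. Combin.* 32(4) (2025), #P4.53.

[4] Z. Füredi, An upper bound on Zarankiewicz' problem, *Combin. Probab. Comput.* 5 (1996), 29–33.

[5] G. Gao and A. Chang, A linear hypergraph extension of the bipartite Turán problem, *European J. Combin.* 93 (2021), 103269.

[6] T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954), 50–57.

[7] V. Nikiforov, A contribution to the Zarankiewicz problem, *Linear Algebra Appl.* 432 (2010), 1405–1411.

[8] C.-M. She, Y.-Z. Fan and L. Kang, Spectral bipartite Turán problems on linear hypergraphs, *Discrete Math.* 348(6) (2025), 114435.

[9] C.-M. She, Y.-Z. Fan, L. Kang and Y. Hou, Linear spectral Turán problems for expansions of graphs with given chromatic number, arXiv:2211.13647.
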